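# Entropy of thermal bosonic D-branes in constant and marginal backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy of bosonic boundary states at finite temperature is calculated in thermo field dynamics. Besides branes with a constant gauge field, we treat the non-Gaussian branes produced by exactly marginal boundary interactions on $SU(d)$ tori, including the boundary sine-Gordon brane at the self-dual radius. With the state damped at a scale $\epsilon$, its von Neumann entropy is an explicit mode sum. The brane enters only through the singular values of its coupling to the massless closed strings. For a constant field the formula is exact, finite at every temperature, and independent of the field and of $\epsilon$. For the interacting branes it holds up to a positive power of $\epsilon$ and grows as $4kT\log^2(1/\epsilon)$, where $k$ is the number of directions with a nonlinear boundary condition.

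## 1 Introduction

A D-brane is a state of the closed string, so its thermal properties can be studied by operator methods. In thermo field dynamics (TFD) [1] the string is paired with a tilde copy, and a Bogoliubov transformation entangles the two. Thermal boundary states were introduced in this way by Vancea [2]. Abdalla, Gadelha and Vancea [3] included a constant gauge field and evaluated the TFD entropy operator in the resulting state. Their expression diverges as $T\to0$ and contains $\log(-1)$ as $T\to\infty$, and they left this behaviour unexplained.

The construction has since been extended to $SU(1,1)$ transformations [4], superstrings [5], magnetized tori [6] and unstable branes [7]; see [8] for a review. As far as we know, these works all use boundary conditions linear in the oscillators, and define the entropy as an average in a state of infinite norm.

In a separate development, exact boundary states were found for some nonconstant backgrounds. These are the periodic tachyon potential [9] and, more generally, current deformations at points of enhanced symmetry [10, 11]. Such states are not Gaussian in the oscillators. The entanglement between the left and right movers of a regularized boundary state can be obtained from characters [12, 13]. That method does not give the entanglement between a string and its tilde copy, because the Bogoliubov transformation breaks the enhanced symmetry.

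Here we calculate this entanglement for both classes of branes. The result is the single formula (23). For constant fields it gives a finite entropy without the anomalous limits of [3]. For the deformed branes it gives the law (25), whose leading coefficient counts the nonlinear directions. The main step is to show that the roughly $\log(1/\epsilon)$ modes affected by the temperature become jointly Gaussian in trace norm.

Section 2 describes the boundary states and their regularization. Section 3 derives the entropy and its limits, and Section 4 discusses the result. Standard facts used in the derivation are collected in the Appendix.

## 2 Thermal boundary states in constant and marginal backgrounds

### 2.1 The closed string and its copy at $T\neq0$

We work in light-cone gauge and put $\beta=1/T$. The left and right oscillators are $A_n^\mu$ and $B_n^\mu$, with $\mu=1,\dots,24$ and frequency $n\ge1$. The Bogoliubov operator of [3] is

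$$U=\exp\sum_n\theta_n\big(A_n^\dagger\cdot\tilde A_n^\dagger+B_n^\dagger\cdot\tilde B_n^\dagger-\text{h.c.}\big),\tag{1}$$

$$u_n=\cosh\theta_n=(1-e^{-\beta n})^{-1/2},\qquad v_n=\sinh\theta_n=(e^{\beta n}-1)^{-1/2}.$$

It is unitary because $\sum\theta_n^2<\infty$, and it does not act on the zero modes. Thermal operators are defined by $O(\beta)=UOU^\dagger$.

At a fixed level $n$, write $A=(q_A+\partial/\partial q_A)/\sqrt2$, and likewise for $B$. Put $q=(q_A,q_B)\in\mathbb R^{48}$. Then $U$ implements the linear map

$$(q,\tilde q)\mapsto(u_nq+v_n\tilde q,\;v_nq+u_n\tilde q).\tag{2}$$

It therefore commutes with every linear change of variables applied equally to $q$ and $\tilde q$. Two such changes will be needed: independent rotations of the $A_n$ and the $B_n$, and the squeezing generated by $A_n^\dagger B_n^\dagger-A_nB_n$.

### 2.2 Linear and nonlinear boundary conditions

A flat brane with a constant field satisfies

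$$(A_n+MB_n^\dagger)|B\rangle=(A_n^\dagger+MB_n)|B\rangle=0,\qquad M=\operatorname{diag}\Big(\frac{1-\mathbb F}{1+\mathbb F},\,-1\Big).\tag{3}$$

The matrix $M$ is orthogonal. At each level the only distribution solving (3) is, up to a factor, $\delta(q_A+Mq_B)$. The product of this delta function with its tilde copy is invariant under (2), since $u_n^2-v_n^2=1$.

The thermal boundary conditions are the conjugates by $U$ of (3) and its tilde copy. Their oscillator solution is thus unique and does not depend on $T$. In particular, the two solutions given in [3] coincide, in agreement with a remark in [8].

For the second class of branes, compactify some directions on the torus with level-one symmetry

$$G=SU(d_1)\times SU(d_2)\times\cdots,\qquad \operatorname{rank}G\le24 .$$

The remaining directions obey (3). We regard $G$ as a group of block-diagonal $d\times d$ matrices, and denote by $\mathfrak t$ the real diagonal matrices that are traceless in each block. The currents satisfy

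$$[J_l(x),J_{l'}(y)]=J_{l+l'}([x,y])+l\operatorname{tr}(xy)\,\delta_{l+l',0}.$$

The torus oscillators are $J_n(e)/\sqrt n$ and $\bar J_n(e)/\sqrt n$ for unit vectors $e\in\mathfrak t$.

The state space is $\bigoplus_jV_j\otimes\bar V_j$, summed over the level-one modules. We identify its vectors with block-diagonal operators $X$ on $\bigoplus_jV_j$. The left currents act by left multiplication, and $\bar J_l(x)X=-XJ_{-l}(x)$.

For $g\in G$, the marginally deformed brane [9, 10] is the operator $\Gamma(g)$ that represents $g$ on $\bigoplus_jV_j$. It obeys

$$\big(J_l(x)+\bar J_{-l}(g^{-1}xg)\big)|B_g\rangle=0 .\tag{4}$$

The off-diagonal currents are vertex operators, so (4) is in general nonlinear in the oscillators. For $G=SU(2)$ these states are all the fundamental conformal branes found in [11], apart from their continuation to $SL(2,\mathbb C)$.

The coupling of a brane to the massless closed strings is the matrix

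$$R^{\mu\nu}=-\frac{\langle0|A_1^\mu B_1^\nu|B\rangle}{\langle0|B\rangle}.\tag{5}$$

It equals $M$ in the flat directions and $\operatorname{tr}(e_\mu\,ge_\nu g^{-1})$ on the torus. Its singular values $r_i$ lie in $[0,1]$. We order them so that

$$r_1,\dots,r_k<1,\qquad r_{k+1}=\dots=r_{24}=1 .$$

We choose orthonormal bases $e_i$ and $e_i'$ for the left and right oscillators in which $R^{ij}=r_i\delta^{ij}$. This leaves $U$ unchanged.

On the torus, $r_i=1$ means $e_i=ge_i'g^{-1}$, so that (4) is linear in that direction. The vectors $e_1,\dots,e_k$ span the orthogonal complement of $\mathfrak t\cap g\mathfrak tg^{-1}$ in $\mathfrak t$.

### 2.3 Regularized boundary states

The thermal boundary state $U|B\rangle|\tilde B\rangle$ is a series of infinite norm in the thermal Fock basis. We damp each term by its energy in that basis, as is done at zero temperature in [12, 13]. With $H=L_0+\bar L_0$, the normalized state is

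$$\Psi=U(\psi\otimes\tilde\psi)\;\propto\;e^{-\epsilon(H(\beta)+\tilde H(\beta))}U|B\rangle|\tilde B\rangle,\qquad \psi=\frac{e^{-\epsilon H}|B\rangle}{\|e^{-\epsilon H}|B\rangle\|}.\tag{6}$$

The noncompact zero modes are given any normalized wave function, which plays no further role. The entropy of the brane is

$$S(\beta,\epsilon)=-\operatorname{Tr}\varrho\log\varrho,\qquad \varrho=\operatorname{Tr}_{\rm tilde}|\Psi\rangle\langle\Psi| .\tag{7}$$

The first moments of the oscillators in $\psi$ vanish. Apart from those obtained by conjugation or reordering, the nonzero second moments are

$$\langle A_n^{i\dagger}A_n^i\rangle=\langle B_n^{i\dagger}B_n^i\rangle=\frac1{e^{4\epsilon n}-1},\qquad \langle A_n^iB_n^i\rangle=-\frac{r_i}{2\sinh2\epsilon n}.\tag{8}$$

For flat directions this is immediate. On the torus, $\psi$ is the operator $Z^{-1/2}e^{-2\epsilon L_0}\Gamma(g)$, where $Z=\operatorname{Tr}e^{-4\epsilon L_0}$. Each chiral half is then in a Gibbs state, which gives the first relation. For the second,

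$$\langle J_n(x)\bar J_n(y)\rangle=-e^{2\epsilon n}Z^{-1}\operatorname{Tr}\big[e^{-4\epsilon L_0}J_{-n}(gyg^{-1})J_n(x)\big].$$

The normalized trace is a $G$-invariant bilinear form in $x$ and $gyg^{-1}$. It is fixed by its values on $\mathfrak t$, and so equals $n\operatorname{tr}(xgyg^{-1})/(e^{4\epsilon n}-1)$. The other moments vanish by the Gibbs property or by level matching. The same argument gives (8) in each sector $j$ separately.

For $i>k$, the operators $A_n^i+e^{-2\epsilon n}B_n^{i\dagger}$ and $B_n^i+e^{-2\epsilon n}A_n^{i\dagger}$ annihilate $\psi$. These directions therefore split off as a product of squeezed vacua. We call the remaining factor $\psi'$. It contains the oscillators with $i\le k$ and the torus zero modes.

## 3 Entropy of the thermal branes

Throughout this section $\beta$ and $g$ are fixed and $L=\log(1/\epsilon)$. The positive constants $c$ and $C$ may depend on $\beta$ and $g$, and estimates are meant for sufficiently small $\epsilon$.

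### 3.1 Gaussian modes

Let $\omega$ be a state of finitely many oscillators. Purify it, pair the purification with its tilde image, and apply the factors of $U$ that act on these oscillators. Let $\mathcal E(\omega)$ be the entropy of the non-tilde side. This does not depend on the purification, and it is additive on product states.

Let $\omega_{n,i}$ be the Gaussian state of $(A_n^i,B_n^i)$ with moments (8). It is obtained by squeezing two thermal oscillators, each of variance

$$\mu_{n,i}=\Big(1+\frac{1-r_i^2}{\sinh^22\epsilon n}\Big)^{1/2},\tag{9}$$

in units where the vacuum has variance one. By (2), the squeezing on the two strings can be moved through $U$. It then does not affect the entropy.

It remains to treat one thermal oscillator together with its purifying partner. After $U$, their variances are $(u^2+v^2)\mu$ and $\mu$, and their cross term is $u\sqrt{\mu^2-1}$. Formula (A.2) gives

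$$\mathcal E(\omega_{n,i})=2\big[h(\nu^+_{n,i})+h(\nu^-_{n,i})\big],\qquad \nu^\pm_{n,i}=u_n\sqrt{1+v_n^2\mu_{n,i}^2}\pm v_n^2\mu_{n,i},\tag{10}$$

where

$$h(\nu)=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2 .$$

If $v\mu\le1$, then $1\le\nu^\pm\le1+2v^2\mu^2$, and hence

$$\mathcal E(\omega_{n,i})\le Cv_n\mu_{n,i}.\tag{11}$$

For $i>k$, the pure states $\omega_{n,i}$ are factors of $\psi$, so (10) is their exact contribution. We now assume $k\ge1$ and turn to $\psi'$.

### 3.2 The characteristic function of the low modes

Put

$$N=\lceil12L/\beta\rceil,\qquad m=2kN .$$

The low modes are the $m$ oscillators $A_n^i,B_n^i$ with $i\le k$ and $n\le N$. Let $\rho$ be their reduced state in $\psi$, and let $\rho_G=\bigotimes\omega_{n,i}$ be the Gaussian state with the same moments. Their Weyl operators are

$$W(\xi)=\exp i\sum_{n,i}\big(z_n^iA_n^{i\dagger}+z_n'^iB_n^{i\dagger}+\text{h.c.}\big),\qquad \xi=(z,z')\in\mathbb C^m\cong\mathbb R^{2m}.$$

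They act as $W(\xi)X=e^{iJ(f)}Xe^{-iJ(f')}$. Here $J(f)=\sum_lJ_l(f_l)$, and $f(\sigma)=\sum_lf_le^{-il\sigma}$ and $f'(\sigma)$ are $\mathfrak t$-valued trigonometric polynomials of mean zero and degree at most $N$. Their coefficients for $n>0$ are

$$f_n=\sum_{i\le k}\bar z_n^ie_i/\sqrt n,\qquad f_n'=\sum_{i\le k}z_n'^ie_i'/\sqrt n .$$

We write $\hat f=gf'g^{-1}$.

**Passage to fermions.** For one factor $SU(d)$, the Neveu–Schwarz Fock space of $d$ complex fermions is [14]

$$\mathcal F=\bigoplus_{Q\in\mathbb Z}V_{Q\bmod d}\otimes\mathcal F_Q,$$

where $\mathcal F_Q$ is a $U(1)$ module of lowest weight $Q^2/2d$. For several factors we take the tensor product.

The state $\rho$ is a mixture of its values in the sectors $j$. Replacing $\bigoplus_jV_j$ by $\mathcal F$ multiplies the weight of sector $j$ by $\sum_{Q\equiv j}e^{-2\epsilon Q^2/d}$. By Poisson summation this is independent of $j$ up to a relative error $O(e^{-c/\epsilon})$. The reweighted state $\rho_F$ thus has the moments (8) and satisfies

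$$\|\rho-\rho_F\|_1\le Ce^{-c/\epsilon}.\tag{12}$$

Its characteristic function is

$$\chi(\xi)=\frac{\operatorname{Tr}_{\mathcal F}\big[e^{-2\epsilon L_0}e^{iJ(f)}e^{-2\epsilon L_0}e^{-iJ(\hat f)}\big]}{\operatorname{Tr}_{\mathcal F}e^{-4\epsilon L_0}}.\tag{13}$$

The one-particle momenta are $p\in\mathbb Z+\frac12$, and $f,\hat f$ act by multiplication. Compress $f$ and $\hat f$ to $|p|\le\Lambda$, and call the resulting function $\chi_\Lambda$. The compressed currents converge on finite-energy vectors, which form a core. Their exponentials therefore converge strongly, and $\chi_\Lambda\to\chi$.

Define

$$a=(1+e^{4\epsilon p})^{-1/2},\qquad b=(1+e^{-4\epsilon p})^{-1/2},\qquad t=ab=\frac1{2\cosh2\epsilon p},$$

$$P=\begin{pmatrix}a^2&t\\t&b^2\end{pmatrix},\qquad Y=\begin{pmatrix}f&0\\0&\hat f\end{pmatrix},\qquad V=e^{iY}.$$

Then $P$ is a projection, and $c/\epsilon\le\sum_pt_p^2\le C/\epsilon$. Since $f$ and $\hat f$ have mean zero, their blocks diagonal in $p$ vanish. Normal ordering is therefore immaterial, $\det e^{i\hat f}=1$, and $\operatorname{Tr}PY=0$. The usual determinant formula for a fermionic trace gives

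$$\chi_\Lambda=\frac{\det\big(1+e^{-2\epsilon p}e^{if}e^{-2\epsilon p}e^{-i\hat f}\big)}{\det(1+e^{-4\epsilon p})}=\det\big(ae^{if}a+be^{i\hat f}b\big)=\det\nolimits_{\operatorname{Ran}P}(PVP).\tag{14}$$

We need three estimates for $\chi$.

**Small arguments.** Let the $2m$ real coordinates of $\xi$ become complex, with $|\xi|\le c/N$. Then $\|Y\|\le\frac14$. For $V_\zeta=e^{i\zeta Y}$ with $0\le\zeta\le1$, the operator $PV_\zeta P$ has an inverse of norm at most $2$ on $\operatorname{Ran}P$. Using $\operatorname{Tr}PY=0$,

$$\frac d{d\zeta}\log\det(PV_\zeta P)=i\operatorname{Tr}\big[(PV_\zeta P)^{-1}PV_\zeta(1-P)YP\big].$$

The right side is bounded by $2e^{1/4}\|[P,Y]\|_2^2$.

The off-diagonal blocks of $[P,Y]$ contribute at most $C\sum_pt_p^2\le C/\epsilon$ to this squared norm. The diagonal blocks contribute at most $C\sum_l|l|(\|f_l\|^2+\|\hat f_l\|^2)\le CN$, because $a_p^2$ is monotone with values in $[0,1]$. These bounds are uniform in $\Lambda$. By Montel's theorem, $\chi=e^\Phi$ with $\Phi$ analytic and

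$$|\Phi(\xi)|\le C/\epsilon\qquad\text{for complex }|\xi|\le c/N.\tag{15}$$

**Intermediate arguments.** For real $\xi$ the operator $V$ is unitary, so

$$|\chi_\Lambda|^2=\det\nolimits_{\operatorname{Ran}P}\big(1-PV^\dagger(1-P)VP\big)\le e^{-\|(1-P)VP\|_2^2}=e^{-\frac12\|[P,V]\|_2^2}.$$

Write $\gamma=e^{if}$ and $\hat\gamma=e^{i\hat f}$. Keep only the upper right block of $[P,V]$, and remove the cutoff by Fatou's lemma. This gives $|\chi|^2\le\exp(-\frac12\|\gamma t-t\hat\gamma\|_2^2)$.

The sequences $t_p$ and $t_{p-l}$ have equal norms and a nonnegative inner product. In terms of Fourier coefficients, therefore,

$$\|\gamma t-t\hat\gamma\|_2^2=\sum_{l,p}\|t_p\gamma_l-t_{p-l}\hat\gamma_l\|_2^2\ge\frac12\sum_pt_p^2\sum_l\|\gamma_l-\hat\gamma_l\|_2^2\ge\frac c\epsilon\int_0^{2\pi}\|\gamma-\hat\gamma\|_2^2\,d\sigma .\tag{16}$$

To bound the integral, call two matrix indices $I,I'$ linked if some $x\in g\mathfrak tg^{-1}$ has $x_{II'}\ne0$. Such an $x$ commutes with $\hat\gamma$, so $[\gamma,x]=[\gamma-\hat\gamma,x]$. The $(I,I')$ entry of this identity gives

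$$\big|\sin\tfrac12(f_{II}-f_{I'I'})\big|\le C\|\gamma-\hat\gamma\|_2 .$$

An element of $\mathfrak t$ whose entries agree on all linked pairs commutes with $g\mathfrak tg^{-1}$. It then belongs to $g\mathfrak tg^{-1}$, which is maximal abelian. Hence the linked differences control the norm on the span of $e_1,\dots,e_k$, where $f$ takes its values. The same argument applies to $f'$, with $g^{-1}$ in place of $g$.

One of these finitely many half-differences is thus a real trigonometric polynomial $\phi$, of mean zero and degree at most $N$, such that

$$\int\phi^2d\sigma\ge c|\xi|^2/N,\qquad |\sin\phi|\le C\|\gamma-\hat\gamma\|_2 .$$

Let $\phi_*=\max|\phi|$. If $\phi_*\le\pi/2$, then $\sin^2\phi\ge4\phi^2/\pi^2$. Otherwise $|\phi|$ takes every value in $[0,\phi_*]$, because $\phi$ has mean zero. Bernstein's inequality $|d\phi/d\sigma|\le N\phi_*$ then gives

$$N\phi_*\int\sin^2\phi\,d\sigma\ge\int_0^{\phi_*}\sin^2x\,dx\ge\frac{\phi_*}4 .$$

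In both cases $\int\sin^2\phi\,d\sigma\ge c\min(|\xi|^2,1)/N$. Substituting in (16),

$$|\chi(\xi)|\le\exp\Big(-\frac{c\min(|\xi|^2,1)}{\epsilon N}\Big),\qquad\xi\in\mathbb R^{2m}.\tag{17}$$

**Large arguments.** Apply the Cauchy–Schwarz inequality in (13) to the factors $e^{-\epsilon L_0}e^{iJ(f)}e^{-\epsilon L_0}$ and $e^{-\epsilon L_0}e^{-iJ(\hat f)}e^{-\epsilon L_0}$. The squared norm of the first, divided by the partition function, is a free oscillator trace equal to $\exp(-\sum|z_n^i|^2\tanh\epsilon n)$. Conjugation by $g$ gives the same expression in $z'$ for the second. Hence

$$|\chi(\xi)|\le e^{-\epsilon|\xi|^2/4},\qquad\xi\in\mathbb R^{2m}.\tag{18}$$

### 3.3 Gaussian approximation in trace norm

We now deduce from (15), (17) and (18) that

$$\|\rho-\rho_G\|_1\le\epsilon^{1/5}.\tag{19}$$

The use of Plancherel's identity, a finite-rank projection and an Edgeworth expansion follows work on the quantum central limit theorem [15, 16]. That work concerns independent copies of a fixed set of modes. Here the number of modes and their variances both grow, so we give the argument in full.

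**Edgeworth correction.** By (8), the characteristic function of $\rho_G$ is $\chi_G=e^{-\xi\cdot\Sigma\xi/2}$, with

$$\xi\cdot\Sigma\xi=\sum_{n,i}\Big[(|z_n^i|^2+|z_n'^i|^2)\coth2\epsilon n-\frac{2r_i\operatorname{Re}z_n^iz_n'^i}{\sinh2\epsilon n}\Big].$$

Since $r_i<1$ for $i\le k$, we have $\Sigma\ge s+1$ with $s=c/(\epsilon N)$.

The functions $\Phi$ and $\log\chi_G$ agree through second order. Put $D=\chi/\chi_G-1$. Cauchy's estimates and (15) give

$$|D(\xi)|\le CN^3\epsilon^{1/5}\le1\qquad\text{for complex }|\xi|\le\epsilon^{2/5}.$$

Fix an integer $\kappa>20(3+12k/\beta)$, and let $D_\kappa$ be the Taylor polynomial of $D$ of degree $\kappa$. It starts at degree three. Its homogeneous part of degree $j$ is bounded by $(|\xi|\epsilon^{-2/5})^j$. Cauchy's estimate on an inscribed polydisc bounds the coefficient of $\xi^\alpha$ by

$$CN^3\epsilon^{1/5}\big(\sqrt{2m}\,\epsilon^{-2/5}\big)^{|\alpha|}.$$

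Let $\tau$ be the operator with characteristic function $\chi_GD_\kappa$. The matrix $\Sigma-s\ge1$ is the covariance of a Gaussian state. The operator $\tau$ is an integral of displaced copies of that state, with weight $D_\kappa(i\partial)\varphi_s$. Here $\varphi_s$ is the normal density of covariance $s$ on $\mathbb R^{2m}$.

The norms of the Hermite polynomials give $\|\partial^\alpha\varphi_s\|_{L^1}\le\sqrt{\alpha!}\,s^{-|\alpha|/2}$. There are at most $(2m)^j$ monomials of degree $j$, so

$$\|\tau\|_1\le CN^3\epsilon^{1/5}\sum_{j=3}^\kappa\sqrt{j!}\,\big(CN^2\epsilon^{1/10}\big)^j\le CN^9\epsilon^{1/2}.\tag{20}$$

**The remainder.** Let $\Delta=\rho_F-\rho_G-\tau$, with characteristic function $\chi_\Delta$. For real $|\xi|\le\epsilon^{9/20}$, the tail of the Taylor series gives $|\chi_\Delta|\le\epsilon^{\kappa/20}\chi_G$.

For all real $\xi$ we have $|\chi_G(1+D_\kappa)|\le Ce^{-s|\xi|^2/4}$, because $\epsilon^{-2/5}\le\sqrt s$. Together with (17) and (18), this shows that outside the ball $|\xi|\le\epsilon^{9/20}$ both of the following hold:

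$$|\chi_\Delta|\le Ce^{-c\epsilon^{-1/10}/N},\qquad |\chi_\Delta|\le Ce^{-\epsilon|\xi|^2/4}.$$

Multiplying these two bounds and using Plancherel's identity (A.3),

$$\|\Delta\|_2^2\le\epsilon^{\kappa/10}\|\rho_G\|_2^2+Ce^{-c\epsilon^{-1/10}/N}(4/\epsilon)^m .$$

Now $\|\rho_G\|_2^2=\prod\mu^{-1}\ge(c\epsilon)^m$, the product being over the $m$ low modes. Since $m=O(L)$, the second term is negligible, and

$$\|\Delta\|_2\le2\epsilon^{\kappa/20}\|\rho_G\|_2.\tag{21}$$

**Passage to the trace norm.** Let $\Pi$ project onto the eigenvalues of $\rho_G$ that are at least $\lambda_0=\epsilon^2\prod(2\mu)^{-1}$. By (A.1),

$$\operatorname{Tr}(1-\Pi)\rho_G\le\lambda_0^{1/2}\operatorname{Tr}\rho_G^{1/2}\le\epsilon,\qquad \operatorname{rank}\Pi\le\lambda_0^{-1}=2^m\epsilon^{-2}\|\rho_G\|_2^{-2}.$$

From (21) and the choice of $\kappa$,

$$\|\Pi\Delta\Pi\|_1\le2^{1+m/2}\epsilon^{\kappa/20-1}\le\epsilon .$$

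With (20), both $\|\Pi(\rho_F-\rho_G)\Pi\|_1$ and $\operatorname{Tr}(1-\Pi)\rho_F$ are at most $CN^9\epsilon^{1/2}$. The first inequality in (A.4) then gives $\|\rho_F-\rho_G\|_1\le CN^{9/2}\epsilon^{1/4}$. Adding (12) proves (19).

### 3.4 The entropy

We first remove the high modes from $U$. For one oscillator and its tilde partner, (8) gives

$$\|(A_n^\dagger\tilde A_n^\dagger-A_n\tilde A_n)\,\psi'\otimes\tilde\psi'\|\le\coth2\epsilon n .$$

Omitting all factors of $U$ with $n>N$ therefore changes the state by at most

$$2k\sum_{n>N}\theta_n\coth2\epsilon n\le C\epsilon^5 .$$

Let $H'$ be the part of $H$ acting on the Hilbert space of $\psi'$. It describes finitely many free fields with a lattice of zero modes, so $\log\operatorname{Tr}e^{-xH'}\le C/x$ for $0<x\le1$. The maximal entropy at mean energy $E\ge1$ is thus at most $C\sqrt E$.

The mean of $H'$ in $\psi'$ is $O(\epsilon^{-2})$. The Bogoliubov transformation adds $v_n^2\coth2\epsilon n$ to each occupation number, which preserves this bound. By the continuity inequality (A.5), the truncation changes the entropy by $O(\epsilon^{3/2})$. The truncated entropy is exactly $\mathcal E(\rho)$, since $\psi'$ purifies $\rho$.

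Next, purify $\rho$ and $\rho_G$ by their square roots, regarded as vectors of $2m$ oscillators. By (19) and (A.4), these vectors differ by at most $\epsilon^{1/10}$. After doubling and applying $U$, the two reduced states are within trace distance $2\epsilon^{1/10}$. Each of their $2m$ oscillators has mean occupation $O(1/\epsilon)$. Applying (A.5) with the total number operator gives

$$|\mathcal E(\rho)-\mathcal E(\rho_G)|\le C\epsilon^{1/10}L^2 .\tag{22}$$

Finally, $\mathcal E(\rho_G)$ is the sum of (10) over the low modes. By (11), the terms with $n>N$ can be restored at a cost $O(\epsilon^5)$. Adding the directions $i>k$, we obtain the entropy of every brane of Section 2:

$$\boxed{\;S(\beta,\epsilon)=2\sum_{i=1}^{24}\sum_{n=1}^\infty\big[h(\nu^+_{n,i})+h(\nu^-_{n,i})\big]+O(\epsilon^{1/11})\;}\tag{23}$$

Here $\nu^\pm_{n,i}$ are given by (9) and (10). The formula holds as $\epsilon\to0$ at any fixed $\beta>0$. When $k=0$ the remainder is zero for every $\epsilon>0$.

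### 3.5 Limits

**Constant fields.** If $k=0$, then $\mu=\nu^-=1$ and

$$S=S_0(\beta)=48\sum_{n\ge1}h\Big(\coth\frac{\beta n}2\Big).\tag{24}$$

This is the entropy of the free oscillator gas. It does not depend on $\epsilon$, on the field, or on the dimension of the brane. It is positive and tends to zero as $T\to0$. The modular transformation of the Dedekind function gives

$$S_0=16\pi^2T-24\log(2\pi T)-24+o(1),\qquad T\to\infty .$$

The quantity considered in [3] is the average of the entropy operator. With the sign used in the Appendix of that paper, this operator is

$$K=\sum_{n,\mu}\big[\beta n\,(A_n^{\mu\dagger}A_n^\mu+B_n^{\mu\dagger}B_n^\mu)+2\log u_n^2\big].$$

From (2) and (8), for all the branes considered here,

$$\langle\Psi|K|\Psi\rangle=S_0(\beta)+48\beta\sum_n\frac{n\coth(\beta n/2)}{e^{4\epsilon n}-1}\sim\frac{\pi^2\beta}{2\epsilon^2}.$$

This diverges at every temperature as $\epsilon\to0$, and it does not distinguish between branes. The reason is that $K$ is minus the logarithm of the Gibbs state of the free string. Its average is the entropy in the thermal vacuum, but for a flat brane it exceeds the entropy by a relative entropy.

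**Deformed branes.** Fix $i\le k$ and put $y_n=v_n\mu_{n,i}$, so that $y_{n+1}\le e^{-\beta/2}y_n$. By (11), the terms of (23) with $y_n<1$ sum to $O(1)$.

For $y_n\ge1$ we use $\nu^+\nu^-=u_n^2+y_n^2$, $\nu^-\ge cy_n$ and $h(\nu)=\log(e\nu/2)+O(\nu^{-2})$. They give

$$\mathcal E(\omega_{n,i})=4\log(ey_n/2)+O(y_n^{-2}),$$

and these errors also sum to $O(1)$. In this range $n=O(L)$, and

$$\log y_n=\ell-\log n-\frac{\beta n}2+O(e^{-\beta n}+\epsilon^2n^2),\qquad \ell=\log\frac{\sqrt{1-r_i^2}}{2\epsilon}.$$

Let $n_*$ be the real solution of $\beta n_*/2+\log n_*=\ell$. By Stirling's formula, direction $i$ contributes

$$4\sum_{n\le n_*}\Big(\ell+1-\log2n-\frac{\beta n}2\Big)+O(1)=\beta n_*^2+(8-4\log2-\beta)n_*-2\log n_*+O(1).$$

Substitute $n_*=\frac2\beta\big[\ell-\log\frac{2L}\beta\big]+O(\log L/L)$ and sum over $i\le k$. The result is

$$S=4kT\,L^2-8kT\,L\log L+\Big[8kT(2-\log8T)-2k+4T\sum_{i\le k}\log(1-r_i^2)\Big]L+O(\log^2L).\tag{25}$$

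The entropy therefore stays bounded as $\epsilon\to0$ if and only if $k=0$, that is, if and only if the boundary condition is linear.

As an example, the boundary sine-Gordon brane has $G=SU(2)$ and $g=e^{i\pi\lambda\sigma_1}$, so $R=\cos2\pi\lambda$ on the circle. At the Neumann and Dirichlet points $\lambda=0$ and $\lambda=\frac12$, the entropy is (24). For $0<\lambda<\frac12$ it is (25), with $k=1$ and $1-r_1^2=\sin^22\pi\lambda$.

## 4 Summary and discussion

Formula (23) gives the entropy of thermal boundary states both for constant fields and for a family of nonlinear backgrounds. For constant fields it is exact and regular at both ends of the temperature range. For the deformed branes, which are not Gaussian, it is determined by the massless coupling (5) up to an error that vanishes with the regulator. The leading divergence depends only on the integer $k$, and the strength of the interaction first appears at order $L$.

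The two regimes have a simple interpretation. For a flat brane, the oscillator combinations with large fluctuations commute with one another, and (2) preserves the subspace they span. When $r_i<1$, both quadratures of each low mode fluctuate strongly. About $2TL$ levels then contribute an entropy of order $L$ each.

The regulator is part of the definition of $S$. For a flat brane the undamped state is independent of temperature, so damping it with the zero-temperature Hamiltonian would give zero entropy. Our choice (6) sums the series in the thermal Fock basis in which [3] defines the state. As in [3], the zero modes are not thermalized, and no level-matching projection is made after applying $U$. The temperature is conjugate to the world-sheet energy, so (24) says nothing about the space-time Hagedorn transition.

The fermionic realization was used only to obtain (12), (15) and (17). We expect (23) to hold also for the other simply laced groups and for the sine-Gordon brane at other radii, but we have not proved this. Our error estimates are not claimed to be uniform as $T\to\infty$ or as a singular value approaches one.

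## Appendix

We list the standard facts used above. Facts (A.1)–(A.3) can be found in, or follow directly from, [17].

A thermal oscillator state $\omega$ of variance $\mu\ge1$ has eigenvalues $\frac2{\mu+1}\big(\frac{\mu-1}{\mu+1}\big)^l$ for $l\ge0$. Its entropy is $h(\mu)$, and

$$\operatorname{Tr}\omega^2=\mu^{-1},\qquad \operatorname{Tr}\omega^{1/2}=\big(\mu+\sqrt{\mu^2-1}\big)^{1/2}\le\sqrt{2\mu}.\tag{A.1}$$

Consider a two-mode Gaussian state with variances $x_1,x_2$ and cross term $x_3$, the latter having opposite signs for positions and momenta. Its entropy is $h(\nu^+)+h(\nu^-)$, where

$$\nu^\pm=\tfrac12\Big[\sqrt{(x_1+x_2)^2-4x_3^2}\pm(x_1-x_2)\Big].\tag{A.2}$$

The purification of a thermal oscillator has $x_1=x_2=\mu$ and $x_3=\sqrt{\mu^2-1}$.

For a trace-class operator $O$ on $m$ oscillators,

$$\|O\|_2^2=\pi^{-m}\int|\operatorname{Tr}OW(\xi)|^2\,d^{2m}\xi .\tag{A.3}$$

For states $\omega,\omega'$ and a projection $\Pi$, the gentle measurement and Powers–Størmer inequalities [18] are

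$$\|\omega-\Pi\omega\Pi\|_1\le2\sqrt{\operatorname{Tr}(1-\Pi)\omega},\qquad \|\sqrt\omega-\sqrt{\omega'}\|_2^2\le\|\omega-\omega'\|_1 .\tag{A.4}$$

Finally, let a Hamiltonian have ground energy zero and a finite partition function at all temperatures. Let $S_{\max}(E)$ be its Gibbs entropy at mean energy $E$. If two states have mean energy at most $E$ and $\frac12\|\omega-\omega'\|_1\le\delta\le\frac12$, then their entropies satisfy [19]

$$|S(\omega)-S(\omega')|\le2\delta\,S_{\max}(E/\delta)-\delta\log\delta-(1-\delta)\log(1-\delta).\tag{A.5}$$
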